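# Rigged Dynamic Mode Decomposition for Arbitrary Spectral Type: Optimal Convergence from Finitely Many Time Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigged Dynamic Mode Decomposition (Rigged DMD) approximates generalized eigenfunctions of a unitary Koopman operator by wave packets. Its known convergence rates require an absolutely continuous spectrum with a smooth density, and they assume an exact resolvent. We construct wave packets from the time delays of order at most $N$ that need neither assumption. For every unitary Koopman operator and every rigging, they converge strongly to the generalized eigenfunction at almost every point with respect to the spectral measure. If a Koopman mode is $C^s$ in the frequency, the error is $\mathcal O(N^{-s})$ in $L^2$ of the spectral measure and $\mathcal O((\log\log N/N)^s)$ almost everywhere, whatever the spectral type. No method using the same delays can improve either rate, and the iterated logarithm is needed only on the singular continuous spectrum. We also determine the largest range of $s$ on which one universally convergent family of packets can attain the almost-everywhere rate.

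## 1. Introduction

Let $\mathbf F:\Omega\to\Omega$ be an invertible map preserving a measure $\omega$, and suppose that the dynamical system
$$
\mathbf x_{n+1}=\mathbf F(\mathbf x_n)
$$
is observed through $M$ pairs of consecutive states. The Koopman operator $\mathcal Kg=g\circ\mathbf F$ is unitary on $L^2(\Omega,\omega)$. Since its spectrum can be continuous, the modal decomposition of an observable is an integral,
$$
\mathcal K^ng=\int e^{in\theta}u_\theta\,d\xi_g(\theta). \tag{1.1}
$$
Here $\xi_g$ is the spectral measure of $g$, and $u_\theta$ is a generalized eigenfunction in a rigged Hilbert space.

Colbrook, Drysdale and Horning [5] introduced Rigged DMD to compute this decomposition. They discretize $\mathcal K$ by measure-preserving EDMD (mpEDMD) [4], and then smooth its projection-valued measure with a kernel of order $m$ and width $\epsilon$. Their main result [5, Theorem 5.6] assumes that the spectrum is absolutely continuous near $\theta$ and that the mixed spectral density of $g$ and a test function $\phi$ is $C^s$ there. The wave packet then approximates $\rho_g(\theta)\langle u_\theta,\phi\rangle$, where $\rho_g$ is the density of $\xi_g$. The error is $\mathcal O(\epsilon^s)$ if $s<m$ and $\mathcal O(\epsilon^m\log(1/\epsilon))$ otherwise.

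That theorem does not apply to singular spectra, although (1.1) does. It also concerns the exact resolvent, so it gives no rate in the size of the dictionary. We remove both restrictions by keeping mpEDMD and replacing the fixed kernel with one computed from $\xi_g$. The resulting packets $g_\theta^N$ are linear combinations of the delays $\mathcal K^ng$ with $|n|\le N$. For any chosen order $m$, we prove the following.

- **Convergence.** With no assumption on the spectral type and no regularity, $g_\theta^N\to u_\theta$ strongly for $\xi_g$-almost every $\theta$ (Theorem 4.1).
- **Rates.** If $\theta\mapsto\langle u_\theta,\phi\rangle$ is $C^s$ with $s\le m$, the error is $\mathcal O(N^{-s})$ in $L^2(\xi_g)$. The same rate holds at every eigenvalue and almost everywhere on the absolutely continuous spectrum, with no logarithm at $s=m$. For arbitrary $\xi_g$ and $m-1\le s\le m$, the error is $\mathcal O((\log\log N/N)^s)$ almost everywhere (Theorem 4.2).
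- **Optimality.** The factor $\log\log N$ cannot be reduced (Theorem 4.3), and the interval $[m-1,m]$ cannot be enlarged (Theorem 4.4).

As in [5], the large data limit $M\to\infty$ is taken first.

Section 2 fixes notation, and Section 3 gives the algorithm and its relation to earlier work. Section 4 states the theorems, and Section 5 gives examples. The proofs are in the appendices.

## 2. Background: Koopman mode decompositions

We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $|x|$ for the distance from $x\in\mathbb T$ to $0$. The trigonometric polynomials of degree at most $N$ form the space $\mathcal T_N$. For $s=n+\alpha$ with $n\in\mathbb N\cup\{0\}$ and $0<\alpha\le1$, we let $C^s$ denote the Hölder space $C^{n,\alpha}$.

### 2.1. Spectral measures and modes

Let $\mathcal E$ be the projection-valued measure of $\mathcal K$ on $\mathbb T$. Fix $g$ with $\|g\|=1$ and put $\xi=\xi_g=\langle\mathcal E(\cdot)g,g\rangle$. For a bounded Borel function $w$, write $w[\mathcal K]=\int w\,d\mathcal E$.

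For each $\phi\in L^2(\Omega,\omega)$, the measure $\langle\mathcal E(\cdot)g,\phi\rangle$ has a density $h_\phi$ with respect to $\xi$, and
$$
\langle w[\mathcal K]g,\phi\rangle=\int w\,h_\phi\,d\xi,\qquad \|h_\phi\|_{L^2(\xi)}\le\|\phi\|. \tag{2.1}
$$
We call $h_\phi$ the *mode* of $\phi$. Every $h\in L^2(\xi)$ is the mode of $\phi=\bar h[\mathcal K]g$, and this $\phi$ has norm $\|h\|_{L^2(\xi)}$.

### 2.2. Generalized eigenfunctions

A *rigging* is a countably Hilbert nuclear space $\mathcal S$, densely and continuously embedded in $L^2(\Omega,\omega)$, on which $\mathcal K^{\pm1}$ act continuously. We let $\mathcal S^*$ be its anti-dual, so that the pairing extends the inner product.

By nuclearity, $\mathcal S$ has a Hilbert completion $\mathcal S_+$ whose natural map into $L^2(\Omega,\omega)$ is Hilbert–Schmidt [11]. The anti-dual $\mathcal S_-$ of $\mathcal S_+$ embeds continuously in $\mathcal S^*$ with its strong topology.

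If $(\phi_l)$ is an orthonormal basis of $\mathcal S_+$, then $\sum_l\|h_{\phi_l}\|^2_{L^2(\xi)}<\infty$. Hence, for $\xi$-almost every $\theta$, the values $h_{\phi_l}(\theta)$ define an element $u_\theta\in\mathcal S_-$. For each $\phi\in\mathcal S$,
$$
\langle u_\theta,\phi\rangle=h_\phi(\theta)\qquad\xi\text{-almost everywhere}.
$$
Since $h_{\mathcal K^*\phi}=e^{i\theta}h_\phi$, the $u_\theta$ are generalized eigenfunctions, and (1.1) holds. This construction is classical [2, 11], and the normalization agrees with [5, Appendix C].

## 3. The least-squares Rigged DMD algorithm

A fixed kernel has vanishing moments with respect to Lebesgue measure, whereas the integral in (2.1) is taken against $\xi$. This mismatch already matters for continuous densities.

**Example 3.1 (A fixed kernel stalls at first order).** Let $K$ be a kernel on $\mathbb R$ of order at least two in the sense of [5]. Then $\widehat K$ is continuously differentiable and nonconstant. Its periodized rescaling $K_\epsilon$ acts by the Fourier multiplier $\widehat K(\epsilon n)$.

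Let $\xi$ have the positive density $\rho\propto2+\sum_{j\ge1}j^{-2}\cos(2^jx)$. Take $\phi=\mathcal K^{-1}g$, whose mode is $e^{i\theta}$. After division by the smoothed density, the packet of [5] returns $K_\epsilon*(e^{ix}\rho)/K_\epsilon*\rho$. The denominator tends uniformly to $\rho$, and
$$
e^{-i\theta}K_\epsilon*(e^{ix}\rho)-K_\epsilon*\rho=\sum_n\widehat\rho(n)\big[\widehat K(\epsilon n+\epsilon)-\widehat K(\epsilon n)\big]e^{in\theta}.
$$
Choose $t\ne0$ with $\widehat K'(t)\neq0$, set $\epsilon=2^{-j}|t|$, and keep only the term $n=t/\epsilon$. Along this sequence, the error in $L^2(\xi)$ is at least $c\,\epsilon/\log^2(1/\epsilon)$, however high the order of $K$. ∎

We therefore impose the moment conditions with respect to $\xi$, by a least-squares fit inside a window. Fix an order $m\ge1$ and define
$$
p=4m+12,\qquad q_j=\lceil\log_2(j+1)\rceil,\qquad D_n(x)=\frac{\sin(nx/2)}{n\sin(x/2)}.
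$$
For $j\ge1$, let $\nu_j$ be the probability density on $\mathbb T$ proportional to $D_{2^j}^{\,p+2}\,D_{\lceil2^j/q_j\rceil}^{\,2q_j}$. The windows are the infinite convolutions
$$
J_k=\nu_k*\nu_{k+1}*\nu_{k+2}*\cdots. \tag{3.1}
$$

**Lemma 3.2 (Windows).** *The function $J_k$ is a strictly positive, even trigonometric polynomial of degree at most $(2m+8)2^k-m$. There is a constant $C$, depending only on $m$, such that with $\epsilon=2^{-k}$ and $R_k=C\epsilon\log(k+1)$,*
$$
J_k(x)\le C\epsilon^{-1}(1+|x|/\epsilon)^{-p}, \tag{3.2}
$$
$$
\int_{|x|>R_k}|x|^{2m}J_k(x)\,dx\le k^{-2}R_k^{2m}. \tag{3.3}
$$

*Proof.* See Appendix A. ∎

Let $\mathbf v(x)=(1,e^{ix},\dots,e^{i(m-1)x})^\top$, and let $\mathcal P$ be the span of its entries. We assume that $\operatorname{supp}\xi$ has at least $m$ points. Otherwise $g$ is a finite sum of eigenfunctions, and lowering $m$ to the number of points makes the method exact.

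> **Algorithm 1 (Least-squares Rigged DMD).**
>
> **Input:** Snapshots, an observable $g$, an order $m$, an integer $N\ge4m+16$, and an angle $\theta$.
>
> **Stage A: Discretize $\mathcal K$.**
>
> 1. Apply mpEDMD to the dictionary $\{\mathcal K^ng:|n|\le N\}$, obtaining a unitary operator $U$ on its span $V_N$.
>
> **Stage B: Fit the wave packet.**
>
> 2. Let $k$ be the largest integer with $(2m+8)2^k\le N$.
> 3. From the moments $\langle U^ng,g\rangle$ with $|n|\le N$, form
> $$\mathbf G_y=\int\mathbf v(x)\mathbf v(x)^*J_k(x-y)\,d\xi(x),\qquad \kappa_y(\theta,x)=\mathbf v(x)^*\mathbf G_y^{-1}\mathbf v(\theta).$$
> 4. Form the trigonometric polynomial
> $$w_\theta(x)=\int_{\mathbb T}J_k(\theta-y)J_k(x-y)\,\kappa_y(\theta,x)\,dy\in\mathcal T_N.$$
>
> **Output:** $g_\theta^N=w_\theta[U]g$.

In the large data limit, Stage A introduces no error. Indeed, $U$ is then a unitary factor in a polar decomposition $A=U|A|$ of the compression $A$ of $\mathcal K$ to $V_N$ [4]. If $f$ and $\mathcal Kf$ both lie in $V_N$, then $\|Af\|=\|f\|$. Since $A$ is a contraction, $|A|f=f$, and so $Uf=\mathcal Kf$. It follows that $U^ng=\mathcal K^ng$ for $|n|\le N$, and that $g_\theta^N=w_\theta[\mathcal K]g$.

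To interpret the output, put $d\mu_y(x)=J_k(x-y)\,d\xi(x)$. Let $\Pi_y$ be the orthogonal projection of $L^2(\mu_y)$ onto $\mathcal P$, whose kernel is $\kappa_y$. By (2.1),
$$
\langle g_\theta^N,\phi\rangle=T_kh_\phi(\theta),\qquad T_kh(\theta):=\int_{\mathbb T}J_k(\theta-y)\,(\Pi_yh)(\theta)\,dy. \tag{3.4}
$$
Thus the packet averages local least-squares fits of the mode.

We note three practical points.

- Stage B uses only $m\times m$ matrices and one periodic integral. It needs no knowledge of the rigging or of the spectral type.
- The matrices $\mathbf G_y$ are positive definite. For fixed $N$, the coefficients of $w_\theta$ therefore depend continuously on finitely many autocorrelations, and they converge whenever the data-driven autocorrelations do.
- The decomposition of $g$ is exact for each $N$: the reproducing property of $\kappa_y$ gives $\int g_\theta^N\,d\xi(\theta)=g$.

### 3.1. Connections with previous work

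The closest successor of [5] is the work of Colbrook, Horning and Xie [6] on self-adjoint operators. It proves almost-everywhere weak-$*$ convergence of resolvent wave packets, convergence in stronger topologies under additional conditions, and rates governed by the local regularity of the spectral measure. Like [5], it uses fixed kernels. Filters applied to finitely many autocorrelations were analyzed for spectral measures by Colbrook and Townsend [7]. Bramburger, Gagnon, Morris and Colbrook [3] apply Rigged DMD with delay dictionaries and stress that dictionary errors must be controlled relative to the smoothing parameter.

It is classical that $u_\theta$ is the almost-everywhere limit of $\mathcal E(\mathcal I)g/\xi(\mathcal I)$ as intervals $\mathcal I$ shrink to $\theta$; see [2] and [6, Section 2]. Those quotients have only first-order accuracy and use infinitely many delays. The point of Theorem 4.1 is that the same generality is available at any order and with finitely many delays.

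Several of our tools come from other fields. Local polynomial fitting is standard in regression [10] and in moving least squares [12]. Piecewise polynomial projections for general measures appear in [15]. The representation of a least-squares fit as an average of interpolants goes back to Jacobi; see [1].

Lemma C.1 is a form, for general filtrations, of the matrix-weighted Doob inequality. Petermichl, Pott and Reguera [14] derive the dyadic version from a theorem of Culiuc and Treil [8]. We give a direct proof by a testing argument in the style of Sawyer [16]. Obtaining a filtration from increasingly accurate noisy observations is an idea familiar from stochastic localization [9].

Our lower bounds use the viewpoint of optimal recovery [13], together with Riesz products and random signs [17].

## 4. Convergence theorems

### 4.1. Convergence of generalized eigenfunctions

The first theorem makes no assumption on $\xi$ or on the modes.

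**Theorem 4.1 (Convergence for arbitrary spectral type).** *Let $\mathcal K$ be unitary, $\|g\|=1$ and $m\ge1$.*

*(i) For every $\phi\in L^2(\Omega,\omega)$, we have $\langle g_\theta^N,\phi\rangle\to h_\phi(\theta)$ both $\xi$-almost everywhere and in $L^2(\xi)$. Moreover,*
$$
\Big\|\sup_N|\langle g^N_\theta,\phi\rangle|\Big\|_{L^2(\xi)}\le5^m\|\phi\|.
$$

*(ii) For every rigging, $\|g_\theta^N-u_\theta\|_{\mathcal S_-}\to0$ for $\xi$-almost every $\theta$. In particular, $g_\theta^N\to u_\theta$ strongly in $\mathcal S^*$.*

*Proof.* See Appendix C. ∎

### 4.2. Convergence rates for Koopman modes

Let $\mathcal I$ be a closed interval or the whole circle. For $\theta\in\operatorname{int}(\mathcal I)\cap\operatorname{supp}\xi$, define the worst-case error
$$
E_N^s(\theta)=\sup\Big\{|\langle g_\theta^N,\phi\rangle-h_\phi(\theta)|:\ \|\phi\|\le1,\ \|h_\phi\|_{C^s(\mathcal I)}\le1\Big\}.
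$$
The second constraint means that $h_\phi$ has a representative satisfying it. The value $h_\phi(\theta)$ is then unambiguous.

**Theorem 4.2 (Convergence of Koopman modes).** *Let $\mathcal K$ be unitary, $\|g\|=1$ and $0<s\le m$.*

*(i) For every compact $\mathcal I'\subset\operatorname{int}(\mathcal I)$,*
$$
\Big(\int_{\mathcal I'}E_N^s(\theta)^2\,d\xi(\theta)\Big)^{1/2}\le CN^{-s}.
$$

*(ii) If $s\ge m-1$, then for $\xi$-almost every $\theta\in\operatorname{int}(\mathcal I)$,*
$$
\limsup_{N\to\infty}\Big(\frac N{\log\log N}\Big)^sE_N^s(\theta)\le C.
$$

*(iii) Let $\theta\in\operatorname{int}(\mathcal I)$, and suppose that for some $d\in[0,1]$ and $A\ge1$,*
$$
A^{-1}r^d\le\xi([\theta-r,\theta+r])\le Ar^d\qquad(0<r\le\pi). \tag{4.1}
$$
*Then $E_N^s(\theta)=\mathcal O(N^{-s})$.*

*The constants in (i) and (ii) depend only on $m$, $s$, $\mathcal I$ and, in (i), $\mathcal I'$. They do not depend on $\mathcal K$ or $g$.*

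*Proof.* See Appendix B. ∎

Condition (4.1) holds with $d=0$ at every atom of $\xi$. It holds with $d=1$ wherever $\xi$ has a finite positive derivative, and hence almost everywhere with respect to the absolutely continuous part of $\xi$. The iterated logarithm can therefore arise only on the singular continuous part.

To recover $u_\theta$ itself at order $s$ from [5, Theorem 5.6], one divides by the smoothed density. This requires both spectral densities to be $C^s$ near $\theta$, with $\rho_g(\theta)>0$. In that situation $h_\phi$ is their quotient, so part (iii) applies. It gives the same order with $\epsilon\asymp1/N$, uses a finite dictionary, and has no logarithm at $s=m$.

The exceptional set in (ii) does not depend on $\phi$. Consequently, if $\theta\mapsto u_\theta$ is $C^s$ on $\mathcal I$ as a map into $\mathcal S_-$, the same rates hold for $\|g_\theta^N-u_\theta\|_{\mathcal S_-}$.

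### 4.3. Optimality

Take $\mathcal I=\mathbb T$ and define
$$
\mathcal R_N^s(\theta)=\sup\big\{|h(\theta)|:\ \|h\|_{C^s(\mathbb T)}\le1,\ h\perp\mathcal T_N\text{ in }L^2(\xi)\big\}.
$$
If $h_\phi\perp\mathcal T_N$, then $\phi$ and $-\phi$ are both orthogonal to $V_N$. Hence $\mathcal R_N^s(\theta)$ is a lower bound for the worst-case error of every wave packet in $V_N$. It is also a lower bound for every nonlinear method that knows $\mathcal K$ and $g$ but sees $\phi$ only through $\langle\mathcal K^ng,\phi\rangle$ for $|n|\le N$.

For Lebesgue measure, the function $e^{i(N+1)x}$ gives $\mathcal R_N^s\ge cN^{-s}$ everywhere. So the rate in parts (i) and (iii) of Theorem 4.2 is optimal. The next theorem treats part (ii). Every probability measure on $\mathbb T$ is the spectral measure of a smooth observable of a smooth map; see Section 5.1.

**Theorem 4.3 (The iterated logarithm is necessary).** *There are a probability measure $\xi$ and constants $c_s>0$ such that, for every $s>0$ and $\xi$-almost every $\theta$,*
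$$
\limsup_{N\to\infty}\Big(\frac N{\log\log N}\Big)^s\mathcal R_N^s(\theta)\ge c_s.
$$

*Proof.* See Appendix D. ∎

For $s<m-1$, summing the bound in Theorem 4.2(i) over dyadic $N$ gives $E_N^s=\mathcal O(N^{-s}(\log N)^{1/2+\delta})$ almost everywhere, for every $\delta>0$. The loss of some power of $\log N$ is unavoidable for any family of packets that satisfies Theorem 4.1(i).

**Theorem 4.4 (The range of $s$ is maximal).** *Let $0<s_1<j<s_2$, where $j$ is an integer. There are a probability measure $\xi$ and a number $\gamma>0$ with the following property. Let $g_\theta^N\in V_N$ be any packets, measurable in $\theta$, whose errors satisfy*
$$
E_N^s(\theta)=\mathcal O(N^{-s}\log^\gamma N)\qquad\text{for }s=s_1,s_2\text{ and }\xi\text{-almost every }\theta.
$$
*Then there is a $\phi\in L^2(\Omega,\omega)$ such that $\sup_N|\langle g_\theta^N,\phi\rangle|=\infty$ on a set of $\xi$-measure at least $1/2$.*

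*Proof.* See Appendix D. ∎

## 5. Examples

### 5.1. Integrable systems with an arbitrary distribution of actions

Let $\xi$ be any probability measure on $\mathbb T$. The twist map $\mathbf F(I,\vartheta)=(I,\vartheta+I)$ of $\mathbb T^2$ preserves $\omega=\xi\otimes d\vartheta/2\pi$. For $g=e^{i\vartheta}$, we have $\mathcal K^ng=e^{inI}g$, so $\xi_g=\xi$ and
$$
h_\phi(\theta)=\frac1{2\pi}\int_{\mathbb T}e^{i\vartheta}\,\overline{\phi(\theta,\vartheta)}\,d\vartheta.
$$
The generalized eigenfunction $u_\theta$ is a plane wave carried by the invariant circle $I=\theta$.

Smooth test functions have smooth modes, even when $\xi$ is singular continuous. Theorem 4.2 therefore gives rates in the dual norm of $C^s(\mathbb T^2)$ for every $\xi$. Taking $\phi=\overline{h(I)}e^{i\vartheta}$ shows that the lower bound of Theorem 4.3 holds in the same norm.

### 5.2. Time-delay test functions

For any system, the observable $\phi=\sum_{n\in\mathbb Z}c_n\mathcal K^ng$ has mode $\sum_n\overline{c_n}e^{-in\theta}$. Hence Theorem 4.2 applies uniformly to all such $\phi$ with $\sum_n(1+|n|)^s|c_n|\le1$. On these test functions the rates require no information about the spectrum, which is useful when the regularity of $\xi_g$ is unknown.

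## 6. Conclusions

Generalized Koopman eigenfunctions can be computed from finitely many time delays for every spectral type. The rate depends on the smoothness of the modes and not on the regularity of the spectral measure, apart from a sharp factor $(\log\log N)^s$ on the singular continuous spectrum.

We have not bounded the number of snapshots needed for a given $N$, optimized the constants, or tested the method numerically. A finite-data theory will have to control the conditioning of $\mathbf G_y$ when $\xi$ is concentrated in small clusters.

## Appendix A. Construction of the windows

*Proof of Lemma 3.2.* Fix $j$, and write $n=2^j$, $q=q_j$ and $n'=\lceil n/q\rceil\le2n/q$. Since $D_n^2$ has degree $n-1$, the degree of $\nu_j$ is at most
$$
(2m+7)(n-1)+q(n'-1)\le(2m+8)n-m.
$$
For $|x|\le1/n$, we have $D_n(x)\ge23/24$ and $D_{n'}(x)^{2q}\ge(1-1/(6q^2))^{2q}\ge2/3$. So the normalizing factor of $\nu_j$ is at most $Cn$. Since $|D_n(x)|\le\min\{1,\pi/(n|x|)\}$,
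$$
\nu_j(x)\le Cn(1+n|x|)^{-p-2}\min\Big\{1,\frac{\pi q}{n|x|}\Big\}^{2q}. \tag{A.1}
$$

Let $X_j\in[-\pi,\pi]$ be independent random variables with densities $\nu_j$. By (A.1),
$$
\|X_j\|_{L^p}\le C2^{-j},\qquad\|X_j\|_{L^{2m+2q_j}}\le Cq_j2^{-j}.
$$
Thus $Z_k=\sum_{j\ge k}X_j$ converges, and Minkowski's inequality gives
$$
\|Z_k\|_{L^p}\le C\epsilon,\qquad\|Z_k\|_{L^{2m+2q_k}}\le Cq_k\epsilon.
$$

The density of $Z_k$ modulo $2\pi$ is $J_k(x)=\mathbb E\,\nu_k(x-Z_{k+1})$. It is even and has degree at most that of $\nu_k$. It is strictly positive because $\nu_k$ has finitely many zeros and $Z_{k+1}$ has a density.

The bound (3.2) follows from (A.1), the estimate for $\|Z_{k+1}\|_{L^p}$, and
$$
(1+|x-z|/\epsilon)^{-p}\le(1+|x|/\epsilon)^{-p}(1+|z|/\epsilon)^p. \tag{A.2}
$$
Finally, choose the constant in $R_k$ so that $R_k\ge2\|Z_k\|_{L^{2m+2q_k}}$. The left side of (3.3) is then at most
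$$
R_k^{-2q_k}\,\mathbb E|Z_k|^{2m+2q_k}\le4^{-q_k}R_k^{2m}\le k^{-2}R_k^{2m}.\qquad∎
$$

## Appendix B. Convergence rates of the wave packets

Throughout, $\epsilon=2^{-k}\asymp1/N$. We use the standard facts
$$
\kappa_y(\theta,\theta)=\max_{0\ne P\in\mathcal P}\frac{|P(\theta)|^2}{\|P\|^2_{L^2(\mu_y)}},\qquad\int\kappa_y(\theta,\theta)\,d\mu_y(\theta)=m. \tag{B.1}
$$
In particular, $|\Pi_yf(\theta)|\le\kappa_y(\theta,\theta)^{1/2}\|f\|_{L^2(\mu_y)}$.

We also use Taylor's theorem in the following form. If $\|h\|_{C^s(\mathbb T)}\le1$ with $s\le m$, then for each $y$ there is a $P\in\mathcal P$ with $|h(x)-P(x)|\le C|x-y|^s$ for all $x$.

The key estimate holds for an arbitrary measure. Write $\Delta(x_1,\dots,x_n)=\prod_{a<b}|e^{ix_a}-e^{ix_b}|^2$.

**Lemma B.1.** *Let $\mu$ be a finite positive measure on $\mathbb T$ with at least $m$ points in its support. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto $\mathcal P$, and put*
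$$
Z=\int\Delta(x_1,\dots,x_m)\,d\mu^m,\qquad Q(\theta)=\frac1Z\int\Delta(\theta,x_1,\dots,x_m)\,d\mu^m.
$$

*(a) If $s>0$ and $m-1\le s\le m$, then for every $\theta$,*
$$
|h(\theta)-\Pi h(\theta)|\le C\|h\|_{C^s(\mathbb T)}\,Q(\theta)^{s/(2m)},
$$
*where $C$ does not depend on $\mu$.*

*(b) For any $y\in\mathbb T$ and $R>0$, we have $Q\le(2R)^{2m}+Q'$, where $Q'\ge0$ and*
$$
\int Q'\,d\mu\le(m+1)4^m\int_{|x-y|>R}|x-y|^{2m}\,d\mu(x).
$$

*Proof.* (a) For distinct nodes $x_1,\dots,x_m$, let $I_xh\in\mathcal P$ interpolate $h$ at those nodes. By Cramer's rule, its $l$th coefficient is $\det\mathbf V_l/\det\mathbf V$. Here $\mathbf V$ is the Vandermonde matrix, and $\mathbf V_l$ has its $l$th column replaced by the values of $h$.

Andréief's identity shows that $\int|\det\mathbf V|^2\,d\mu^m$ is $m!$ times the Gram determinant of the normal equations. It also shows that $\int\det\mathbf V_l\,\overline{\det\mathbf V}\,d\mu^m$ is $m!$ times the same determinant with its $l$th column replaced by the right-hand side. A second use of Cramer's rule gives
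$$
\Pi h(\theta)=\frac1Z\int I_xh(\theta)\,\Delta(x_1,\dots,x_m)\,d\mu^m. \tag{B.2}
$$

We claim that
$$
|h(\theta)-I_xh(\theta)|\le C\|h\|_{C^s}\prod_{a=1}^m|e^{i\theta}-e^{ix_a}|^{s/m}. \tag{B.3}
$$
We may assume that $\theta$ is not a node. After a rotation, all $m+1$ points are at distance at least $\pi/(m+1)$ from $\pi$. The substitution $t=\tan(x/2)$ maps them to points $t_0,\dots,t_m$ of a fixed compact interval, with $t_0$ corresponding to $\theta$, and changes distances by bounded factors.

This substitution turns $(1-it)^{m-1}\mathcal P$ into the space of polynomials of degree less than $m$. With $H(t)=(1-it)^{m-1}h(2\arctan t)$, Newton's formula gives
$$
|h(\theta)-I_xh(\theta)|\le\big|H[t_0,\dots,t_m]\big|\prod_{a=1}^m|t_0-t_a|.
$$
Let $\ell$ be the diameter of $\{t_0,\dots,t_m\}$. The divided difference above is $\ell^{-1}$ times the difference of two divided differences of order $m-1$. Each of those is an average of $H^{(m-1)}/(m-1)!$ over the convex hull of the points. Hence
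$$
|H[t_0,\dots,t_m]|\le C\|h\|_{C^s}\,\ell^{s-m}.
$$
For $s>m-1$ this uses the Hölder continuity of $H^{(m-1)}$, and for $s=m-1$ it uses boundedness. Since $\ell^m\ge\prod_a|t_0-t_a|$ and $s\le m$, we obtain (B.3). Part (a) follows from (B.2), (B.3) and Jensen's inequality.

(b) Split the integral defining $Q(\theta)$ according to whether all the points $\theta,x_1,\dots,x_m$ lie within distance $R$ of $y$. The part where they do is at most $(2R)^{2m}$. Call the other part $Q'(\theta)$.

Then $\int Q'\,d\mu$ is the integral of a symmetric function of $m+1$ variables $x_0,\dots,x_m$. At the cost of a factor $m+1$, we may assume that $x_0$ is farthest from $y$. In that case $|x_0-y|>R$ and
$$
\Delta(x_0,\dots,x_m)\le(2|x_0-y|)^{2m}\Delta(x_1,\dots,x_m).
$$
Integrating over $x_1,\dots,x_m$ cancels $Z$ and proves (b). ∎

*Proof of Theorem 4.2.* **Localization.** Let $h=h_\phi$ be admissible in the definition of $E_N^s$. Extending $h|_{\mathcal I}$ to the circle, write $h=\tilde h+h_0$, where
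$$
\|\tilde h\|_{C^s(\mathbb T)}\le C,\qquad h_0=0\text{ on }\mathcal I,\qquad\|h_0\|_{L^2(\xi)}\le C.
$$
Put $\Lambda_k(\theta)=\int J_k(\theta-y)\kappa_y(\theta,\theta)\,dy$. By (B.1), $\int\Lambda_k\,d\xi=2\pi m$.

Suppose that $\theta$ is at distance at least $\eta$ from $\mathbb T\setminus\mathcal I$. The Cauchy–Schwarz inequality and (3.2) give
$$
|T_kh_0(\theta)|^2\le\Lambda_k(\theta)\int(J_k*J_k)(\theta-x)|h_0(x)|^2\,d\xi(x)\le C_\eta\Lambda_k(\theta)\,\epsilon^{p-1}.
$$
We have $p-1\ge2m+2$, and $\sum_k4^{-k}\Lambda_k<\infty$ almost everywhere. So this term is $o(\epsilon^m)$ both in $L^2(\mathcal I',\xi)$ and almost everywhere in $\operatorname{int}(\mathcal I)$, uniformly in $h$. For (i) and (ii), it therefore suffices to treat $\|h\|_{C^s(\mathbb T)}\le1$.

**Part (i).** Subtracting the Taylor polynomial at $y$ gives
$$
|h(\theta)-\Pi_yh(\theta)|^2\le C|\theta-y|^{2s}+C\kappa_y(\theta,\theta)\int|x-y|^{2s}\,d\mu_y(x).
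$$
The right side does not depend on $h$. Integrate it against $J_k(\theta-y)\,dy\,d\xi(\theta)=d\mu_y(\theta)\,dy$. By Jensen's inequality, (3.4), (B.1) and (3.2),
$$
\int\sup_h|T_kh-h|^2\,d\xi\le C\int|x|^{2s}J_k(x)\,dx\le C\epsilon^{2s}.
$$

**Part (ii).** Apply Lemma B.1 to $\mu_y$ with center $y$ and $R=R_k$, and let $Q'_y$ be the resulting function. By Jensen's inequality,
$$
\sup_h|T_kh(\theta)-h(\theta)|\le C\big((2R_k)^{2m}+B_k(\theta)\big)^{s/(2m)},\qquad B_k(\theta)=\int J_k(\theta-y)Q_y'(\theta)\,dy.
$$
Lemma B.1(b) and (3.3) give
$$
\int B_k\,d\xi=\int\!\!\int Q'_y\,d\mu_y\,dy\le C\int_{|x|>R_k}|x|^{2m}J_k(x)\,dx\le Ck^{-2}R_k^{2m}.
$$
Thus $\sum_kB_k/R_k^{2m}<\infty$ almost everywhere. For almost every $\theta$, the error is therefore eventually at most $CR_k^s$. Since $R_k\asymp\log\log N/N$, this proves (ii).

**Part (iii).** Constants may now depend on $\theta$, $A$ and $d$. We first show that
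$$
|P(\theta)|^2\le Cr^{-d}\int_{|x-\theta|\le r}|P|^2\,d\xi\qquad(P\in\mathcal P,\ 0<r\le\pi). \tag{B.4}
$$
If $d=0$, then $\xi(\{\theta\})\ge1/A$, and (B.4) is immediate. Otherwise, choose $\sigma\in(0,1/2]$ with $\sigma^d\le1/(2A^2)$. By (4.1), each of the sets
$$
\{x:\sigma^{2l+1}r<|x-\theta|\le\sigma^{2l}r\},\qquad0\le l<m,
$$
has measure at least $cr^d$. In each set, choose a point at which $|P|^2$ does not exceed its average over that set. These $m$ points are $cr$-separated and lie within $r$ of $\theta$. Lagrange interpolation gives (B.4).

Now fix $y$, and put $t=|\theta-y|/\epsilon$ and $\delta=\epsilon J_k(\theta-y)$. By (3.2), $\delta\le C(1+t)^{-p}$.

The Fejér–Riesz theorem and Bernstein's inequality show that $\sqrt{J_k}$ has Lipschitz constant at most $C\epsilon^{-3/2}$. Hence $J_k(x-y)\ge\delta/(4\epsilon)$ whenever $|x-\theta|\le c\epsilon\sqrt\delta$. By (B.1) and (B.4),
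$$
\kappa_y(\theta,\theta)\le C\epsilon^{1-d}\delta^{-3/2}.
$$

Let $P\in\mathcal P$ be the Taylor polynomial of $\tilde h$ at $\theta$. By (3.2) and (A.2) with exponent $2m+2$,
$$
J_k(x-y)\le C\epsilon^{-1}(1+t)^{2m+2}(1+|x-\theta|/\epsilon)^{-2m-2}.
$$
Sum over dyadic shells about $\theta$, using (4.1), $2m+2>2s+d$, and the fact that $h_0$ vanishes near $\theta$. This gives
$$
\|h-P\|^2_{L^2(\mu_y)}\le C\epsilon^{2s+d-1}(1+t)^{2m+2}.
$$
Since $\Pi_yP=P$ and $P(\theta)=h(\theta)$,
$$
|T_kh(\theta)-h(\theta)|\le\int\frac\delta\epsilon\,\kappa_y(\theta,\theta)^{1/2}\|h-P\|_{L^2(\mu_y)}\,dy\le C\epsilon^s\int_0^\infty(1+t)^{m+1-p/4}\,dt.
$$
The last exponent is $-2$, so the integral is finite. ∎

## Appendix C. Almost-everywhere convergence without regularity

**Lemma C.1.** *Let $(\mathcal F_k)$ be a filtration of a probability space, and let $v_1,\dots,v_m$ be bounded random variables. Let $P_k^{(m)}$ be the orthogonal projection of $L^2$ onto the closure of $\{\sum_{l\le m}a_lv_l:a_l\in L^\infty(\mathcal F_k)\}$. Then*
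$$
\Big\|\sup_k|P_k^{(m)}f|\Big\|_2\le(5^m-1)\|f\|_2.
$$

*Proof.* We may restrict $k$ to a finite range. We use induction on $m$, starting from $P_k^{(0)}=0$. Suppose that the projections $P_k=P_k^{(m-1)}$ satisfy the inequality with constant $C_0$. Their ranges increase with $k$, and $P_k$ commutes with multiplication by $L^\infty(\mathcal F_k)$.

Write $\mathbb E_k$ for conditional expectation given $\mathcal F_k$, and put
$$
\psi_k=v_m-P_kv_m,\qquad\sigma_k=\mathbb E_k|\psi_k|^2,\qquad c_k=\mathbb E_k[f\overline{\psi_k}]/\sigma_k,
$$
with $c_k=0$ where $\sigma_k=0$. Then $P_k^{(m)}f=P_kf+c_k\psi_k$. For $l\ge k$, the difference $\psi_k-\psi_l$ lies in the range of $P_l$, so
$$
\psi_l=\psi_k-P_l\psi_k,\qquad\mathbb E_l[\psi_k\overline{\psi_l}]=\sigma_l. \tag{C.1}
$$

For $n\in\mathbb Z$, let $\tau_n$ be the first $k$ with $|c_k|>2^n$, and let $\tau_n=\infty$ if there is none. Define
$$
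f_n=\sum_k\mathbf 1_{\{\tau_n=k\}}\frac{c_k}{|c_k|}\psi_k.
$$
Conditioning at time $\tau_n$ gives $\langle f,f_n\rangle\ge2^n\|f_n\|_2^2$. For $n\le n'$ we have $\tau_n\le\tau_{n'}$, so (C.1) gives $|\langle f_n,f_{n'}\rangle|\le\|f_{n'}\|_2^2$.

For any finite set of indices, put $\Sigma=\sum4^n\|f_n\|_2^2$ and $G=\sum2^nf_n$. The two preceding estimates give $\Sigma\le\langle f,G\rangle$ and $\|G\|_2^2\le3\Sigma$. Hence
$$
\sum_{n\in\mathbb Z}4^n\|f_n\|_2^2\le3\|f\|_2^2.
$$

At a point where $2^n<|c_l|\le2^{n+1}$, we have $\tau_n\le l$. There, (C.1) gives $|\psi_l|=|f_n-P_lf_n|$. Consequently,
$$
\Big\|\sup_l|c_l\psi_l|\Big\|_2^2\le\sum_n4^{n+1}\Big\||f_n|+\sup_l|P_lf_n|\Big\|_2^2\le12(1+C_0)^2\|f\|_2^2.
$$
The new constant $C_1=C_0+\sqrt{12}\,(1+C_0)$ satisfies $1+C_1\le5(1+C_0)$, which closes the induction. ∎

*Proof of Theorem 4.1.* Let $\Theta$ have law $\xi$ and be independent of the variables $X_j$ of Appendix A. Put $Y_k=\Theta+Z_k$ modulo $2\pi$ and $\mathcal F_k=\sigma(Y_1,\dots,Y_k)$.

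This $\sigma$-algebra is generated by $Y_k$ and $X_1,\dots,X_{k-1}$, and the latter variables are independent of $(\Theta,Y_k)$. So the conditional law of $\Theta$ given $\mathcal F_k$ is $\mu_{Y_k}$, normalized to have mass one. This is the reason for the convolution structure in (3.1).

Apply Lemma C.1 with $v_l=e^{i(l-1)\Theta}$ and $f=h(\Theta)$. Then $P_k^{(m)}f=(\Pi_{Y_k}h)(\Theta)$, and (3.4) becomes
$$
T_kh(\Theta)=\mathbb E\big[P_k^{(m)}f\mid\Theta\big].
$$
Conditional expectation is a positive contraction on $L^2$. Therefore,
$$
\Big\|\sup_k|T_kh|\Big\|_{L^2(\xi)}\le5^m\|h\|_{L^2(\xi)}. \tag{C.2}
$$

For smooth $h$, Theorem 4.2(i) gives $\sum_k\|T_kh-h\|^2_{L^2(\xi)}<\infty$, so $T_kh\to h$ almost everywhere. Smooth functions are dense in $L^2(\xi)$, and (C.2) extends the convergence to every $h\in L^2(\xi)$. Dominated convergence gives convergence in $L^2(\xi)$. This proves (i).

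For (ii), use the basis $(\phi_l)$ of Section 2.2 to write
$$
\|g_\theta^N-u_\theta\|_{\mathcal S_-}^2=\sum_l|T_kh_{\phi_l}(\theta)-h_{\phi_l}(\theta)|^2.
$$
Each term tends to zero almost everywhere. The series is dominated by $\sum_l(\sup_k|T_kh_{\phi_l}|+|h_{\phi_l}|)^2$. By (C.2), this majorant is integrable and hence finite almost everywhere. Dominated convergence for series completes the proof. ∎

## Appendix D. Construction of measures for the lower bounds

Write $\operatorname{av}(f)=\frac1{2\pi}\int_{\mathbb T}f$. Call a sequence $(f_k)$ of smooth functions *tame* if, for every $r$, the norms $\|f_k\|_{C^r}$ grow at most polynomially in $k$. Call it *negligible* if, for every $r$, they decay faster than any power of $k$.

Let $S_k$ be the Fourier projection onto $\mathcal T_{2^k}$. If $(f_k)$ is tame, then $(f_k-S_kf_k)$ is negligible. Set $\lambda_1=1$ and $\lambda_{k+1}=2^{k+3}\lambda_k$, so that $\log\lambda_k\asymp k^2$.

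**Lemma D.1.** *Let $(F_k)$ be tame, with $\operatorname{av}(F_k)=1$ and $F_k\ge ck^{-C}$. There is a probability measure $\xi$ such that the following hold for every tame sequence $(f_k)$.*

*(a) We have $\int f_k(\lambda_kx)\,d\xi(x)=\operatorname{av}(f_kF_k)+\mathcal O(k^{-2})$.*

*(b) If $0\le f_k\le1$ and $\sum_k\operatorname{av}(f_kF_k)=\infty$, then for $\xi$-almost every $\theta$, we have $f_k(\lambda_k\theta)>0$ for infinitely many $k$.*

*(c) Suppose that the Fourier coefficients of $f_kF_k$ vanish on $[-L_k,L_k]$, for integers $0\le L_k\le k$. Then there is a negligible sequence $(\zeta_k)$ such that, for all large $k$, the function $(f_k+\zeta_k)(\lambda_k\,\cdot)$ is orthogonal to $\mathcal T_{L_k\lambda_k}$ in $L^2(\xi)$.*

*Proof.* For large $k$, the polynomial $W_k=S_kF_k$ is positive, and $(1/W_k)$ is tame. Set $W_k=1$ for the remaining $k$. For integers $a_l$ with $|a_l|\le2^{l+1}$,
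$$
\sum_{l<k}|a_l|\lambda_l\le\lambda_k/2. \tag{D.1}
$$
Hence, for $P_l\in\mathcal T_{2^{l+1}}$, the average of a finite product $\prod_lP_l(\lambda_lx)$ is $\prod_l\operatorname{av}(P_l)$. In particular, the measures $\prod_{l\le K}W_l(\lambda_lx)\,dx/2\pi$ have mass one. Let $\xi$ be a weak-$*$ limit point of these measures.

Under $\xi$, the functions $(S_kf_k)(\lambda_kx)$ have means $\operatorname{av}(W_kS_kf_k)$ and are pairwise uncorrelated. They differ from $f_k(\lambda_kx)$ by a uniform error that decays faster than any power of $k$. This proves (a).

In the setting of (b), the partial sums of these functions have means tending to infinity. Their variances are at most their means plus a constant. By Chebyshev's inequality, $\sum_kf_k(\lambda_k\theta)=\infty$ almost everywhere.

For (c), define $f_k+\zeta_k=S_k(f_kF_k)/W_k$. Then $(\zeta_k)$ is negligible. For $K\ge k$, the product of $(f_k+\zeta_k)(\lambda_kx)$ with $\prod_{l\le K}W_l(\lambda_lx)$ has only frequencies $\sum_la_l\lambda_l$ with $|a_l|\le2^l$ and $|a_k|>L_k$. Applying (D.1) at the largest index with $a_l\ne0$ shows that each such frequency exceeds $L_k\lambda_k$ in modulus. Passing to the limit proves (c). ∎

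Fix a smooth function $0\le\chi\le1$ on $\mathbb R$ that equals $1$ for $|t|\le1/16$ and $0$ for $|t|\ge1/8$. Functions defined using $\chi$ are extended periodically from $[-\pi,\pi]$.

*Proof of Theorem 4.3.* Apply Lemma D.1 to $F_k=c_k/(\chi+1/k)$, where $c_k$ makes the average one. Then $1/k\le c_k\le2$ and $F_k\ge1/(2k)$. Define
$$
H_L(z)=\sum_{l=L+1}^{2L+1}\binom{2L+1}{l}z^l(1-z)^{2L+1-l}.
$$
This polynomial vanishes to order $L+1$ at $0$, and $|H_L|\le3^{2L+1}$ on the unit circle. For $|1-z|\le1/6$, the binomial theorem gives
$$
|1-H_L(z)|\le4^L(7/6)^L6^{-L-1}\le(7/9)^L.
$$

Take $L_k=\lfloor\frac14\log k\rfloor$ and $f_k(t)=(\chi(t)+1/k)H_{L_k}(e^{it})$. By Cauchy's estimates, $\chi(t)H_{L_k}(e^{it})\to\chi(t)$ in every $C^r$. By Bernstein's inequality and $9^{1/4}<e$, we have $H_{L_k}(e^{it})/k\to0$ in every $C^r$. So $f_k\to\chi$ in every $C^r$.

The product $f_kF_k=c_kH_{L_k}(e^{it})$ has only frequencies greater than $L_k$. By Lemma D.1(c), the function $h_k=(f_k+\zeta_k)(\lambda_k\,\cdot)$ is orthogonal to $\mathcal T_{N_k}$, where $N_k=L_k\lambda_k$. Moreover, $\|h_k\|_{C^s}\le C_s\lambda_k^s$.

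Since $\operatorname{av}(\chi(2t)F_k)\ge c/k$, Lemma D.1(b) shows that almost every $\theta$ satisfies $\chi(\lambda_k\theta)=1$ for infinitely many $k$. For all large such $k$, we have $|h_k(\theta)|\ge1/2$, and therefore
$$
\mathcal R^s_{N_k}(\theta)\ge c\lambda_k^{-s}=c\,(L_k/N_k)^s.
$$
The theorem follows because $\log\log N_k\sim2\log k\sim8L_k$. ∎

*Proof of Theorem 4.4.* **The measure.** Choose positive constants $\beta$, $B$, an integer $n$, and positive constants $a$, $\gamma$, in this order, so that
$$
j(1+\beta)<s_2,\qquad B>1+\beta,\qquad B(j-s_1)\ge s_2,\qquad\beta n\ge j(1+\beta)+\tfrac52,
$$
$$
a(Bn+1)\le\tfrac12,\qquad2\gamma<a\big(s_2-j(1+\beta)\big).
$$
Suppressing the dependence on $k$, put
$$
L=\lfloor k^a\rfloor,\qquad\rho=L^{-1-\beta},\qquad\delta=L^{-B},\qquad b=\rho^{2j}L^{-2}k^{-1}.
$$
Apply Lemma D.1 to
$$
F_k(t)=c_k\Big[\frac1\delta\chi\Big(\frac t\delta\Big)+\frac1{k\rho}\chi\Big(\frac t\rho-1\Big)+b\Big],
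$$
where $c_k\asymp1$ makes the average one. This density consists of a heavy bump at $0$, a light bump supported in $U_k=[7\rho/8,9\rho/8]$, and a small constant background.

Set $\eta_k(t)=\sin^j(t)\,(1-\chi(t/(2\delta)))$. It vanishes on the heavy bump, and for large $k$ it is comparable to $\rho^j$ on $U_k$.

**A small projection.** Let $P\in\mathcal T_L$ satisfy $\operatorname{av}(|P|^2F_k)\le1$. The background gives $\operatorname{av}(|P|^2)\le C/b$, and hence $\|P\|_\infty\le C(L/b)^{1/2}$. By Bernstein's inequality, the algebraic Taylor polynomial of $P$ at $0$ of degree $n-1$ has error at most $C(L|t|)^n(L/b)^{1/2}$.

The heavy bump shows that the mean square of $P$ on $|t|\le\delta/16$ is bounded. Extrapolating the Taylor polynomial from this interval to $U_k$ multiplies its size by at most $C(\rho/\delta)^n$. By the choice of $n$ and $a$,
$$
\sup_{U_k}|P|\le C\big[(\rho/\delta)^n+(L\rho)^n(L/b)^{1/2}\big]\le C\sqrt k/L.
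$$
Adding the contributions of the light bump and the background gives
$$
|\operatorname{av}(\eta_k\bar PF_k)|\le C\frac{\rho^j}{k}\cdot\frac{\sqrt k}{L}+C\sqrt b\le C\sqrt b.
$$
Thus the orthogonal projection $P_k$ of $\eta_k$ onto $\mathcal T_L$ in $L^2(F_k\,dt)$ satisfies $\operatorname{av}(|P_k|^2F_k)\le Cb$. In particular, $\|P_k\|_\infty\le C\sqrt L$, so $(P_k)$ is tame.

Define $h_k=L^{1/2}\rho^{-j}P_k(\lambda_k\,\cdot)$. By Lemma D.1(a),
$$
\sum_k\|h_k\|^2_{L^2(\xi)}\le C\sum_k\Big(\frac1{kL}+\frac1{k^2}\Big)<\infty. \tag{D.2}
$$

**Large values of the packets.** By (2.1), the given packets define linear operators $A_N$ on $L^2(\xi)$ through $A_Nh_\phi(\theta)=\langle g_\theta^N,\phi\rangle$. The operator $A_N$ annihilates every function orthogonal to $\mathcal T_N$.

Let $N_k=L\lambda_k$. Lemma D.1(c), applied to $\eta_k-P_k$, gives a negligible sequence $(\zeta_k)$ such that, for large $k$,
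$$
A_{N_k}[P_k(\lambda_k\,\cdot)]=A_{N_k}[(\eta_k+\zeta_k)(\lambda_k\,\cdot)].
$$
Now $\eta_k+\zeta_k$ is the difference of $\sin^jt+\zeta_k$ and $\sin^j(t)\,\chi(t/(2\delta))$. The first function is bounded in $C^{s_2}$. The second has $C^{s_1}$ norm $\mathcal O(\delta^{j-s_1})=\mathcal O(L^{-s_2})$.

Apply the two assumed error bounds to these two functions, and use $\log N_k\le Ck^2$. For almost every $\theta$,
$$
A_{N_k}[P_k(\lambda_k\,\cdot)](\theta)=\eta_k(\lambda_k\theta)+\mathcal O(k^{2\gamma}L^{-s_2})=\eta_k(\lambda_k\theta)+o(\rho^j).
$$
The light bump has mass comparable to $1/k$. By Lemma D.1(b), almost every $\theta$ therefore satisfies $\lambda_k\theta\in U_k$ for infinitely many $k$. For all large such $k$, we have $|A_{N_k}h_k(\theta)|\ge c\sqrt L$. Hence
$$
\sup_k|A_{N_k}h_k(\theta)|=\infty\qquad\xi\text{-almost everywhere}. \tag{D.3}
$$

**Divergence.** By (D.2), the series $h=\sum_k\pm h_k$ with independent random signs converges in $L^2(\xi)$ almost surely. Conditioning on all signs except the $k$th shows that
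$$
|A_{N_k}h(\theta)|\ge|A_{N_k}h_k(\theta)|
$$
with probability at least $1/2$. By (D.3), for almost every $\theta$, we have $\sup_N|A_Nh(\theta)|=\infty$ with probability at least $1/2$.

Fubini's theorem now gives one choice of signs for which this holds on a set of $\xi$-measure at least $1/2$. Taking $\phi=\bar h[\mathcal K]g$ completes the proof. ∎
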